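\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{\bf A Short Proof of Global Solvability for the Two-species Vlasov-Maxwell-Landau System in the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lei and Zhao \cite{LZ} on global solutions near a Maxwellian for the two-species Vlasov-Maxwell-Landau system with $-3\leq\gamma<-2$. The proof needs smallness of only three spatial derivatives of the data, with a Gaussian velocity weight. The a priori estimate closes with two unweighted energy inequalities and one weighted estimate for a linear equation. It involves no negative Sobolev norm, no mixed derivatives and no hierarchy of decay rates. Local existence, uniqueness, positivity and velocity regularity are also proved.
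\end{abstract}

\section{Introduction and main results}

Ions and electrons that collide with each other and move in their own electromagnetic field are described by the two-species Vlasov-Maxwell-Landau (VML) system
\begin{equation}\label{VML}
\begin{cases}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(E+v\times B)\cdot\nabla_vF_\pm=Q(F_++F_-,F_\pm),\\
\partial_tE-\nabla_x\times B=-j,\qquad \partial_tB+\nabla_x\times E=0,\\
\nabla_x\cdot E=\rho,\qquad\nabla_x\cdot B=0.
\end{cases}
\end{equation}
Here $F_\pm(t,x,v)\geq0$ are the two densities, $x,v\in\R^3$, and $(\rho,j)=\int(1,v)(F_+-F_-)\,dv$. The collision operator is
\[
Q(G,F)=\nabla_v\cdot\big\{(\Phi*G)\nabla_vF-((\nabla\cdot\Phi)*G)F\big\},\qquad
\Phi(z)=|z|^{\gamma+2}\Big(I-\frac{z\otimes z}{|z|^2}\Big),
\]
where $-3\leq\gamma<-2$, and $\gamma=-3$ is the Coulomb case. (The order of the arguments of $Q$ varies in the literature. The function evaluated at $v$ is the density whose equation is being written.)

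Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\pm=\mu+\mu^{1/2}f_\pm$ and $f=[f_+,f_-]$. Put
\begin{gather*}
m=[1,1]\mu^{1/2},\qquad q_0=\mathrm{diag}(1,-1),\qquad D=\mu^{-1/2}\nabla_v\,\mu^{1/2}=\nabla_v-\tfrac v2,\\
\Gamma_\pm(g,h)=\mu^{-1/2}Q\big(\mu^{1/2}(g_++g_-),\mu^{1/2}h_\pm\big),\qquad Lh=-\Gamma(m,h)-\Gamma(h,m),
\end{gather*}
and, for a triple $u=(g,E,B)$,
\[
S(u,h)=\Gamma(g,h)-q_0(E+v\times B)\cdot Dh .
\]
Then \eqref{VML} becomes the following Cauchy problem for $u=(f,E,B)$:
\begin{equation}\label{f}
\begin{cases}
\partial_tf+v\cdot\nabla_xf-E\cdot v\,q_0m+Lf=S(u,f),\\
\partial_tE-\nabla_x\times B=-j,\qquad\partial_tB+\nabla_x\times E=0,\\
\nabla_x\cdot E=\rho,\qquad\nabla_x\cdot B=0,\qquad u(0)=u_0=(f_0,E_0,B_0).
\end{cases}
\end{equation}
Here $\rho=\langle f,q_0m\rangle$ and $j=\langle f,vq_0m\rangle$, where $\langle\cdot,\cdot\rangle$ is the inner product of $L^2_v$. The data are always assumed to satisfy the two divergence constraints.

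We write $\jv=(1+|v|^2)^{1/2}$, $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$, $|\cdot|_2$ for the norm of $L^2_v$, and $|u|^2=|g|_2^2+|E|^2+|B|^2$. With $\sigma=\Phi*\mu$, set
\[
|h|_\sigma^2=\sum_\pm\int\big(\sigma\nabla_vh_\pm\cdot\nabla_vh_\pm+(\sigma v\cdot v)h_\pm^2\big)dv,\qquad
|h|_V^2=|h|_\sigma^2+|\jv^{3/2}h|_2^2,
\]
and let $|\cdot|_*$ be the norm dual to $|\cdot|_\sigma$. The $L^2_x$ norms of these quantities are $\|\cdot\|$, $\|\cdot\|_\sigma$, $\|\cdot\|_V$, $\|\cdot\|_*$. The corresponding Sobolev spaces are $H^n$, $H^n_\sigma$, $H^n_V$, $H^n_*$, where $n$ counts \emph{spatial derivatives only}. Unless stated otherwise, the positive constants $C$, $\lambda$ and those implied by $\lesssim$ and $\sim$ depend only on $\gamma$ and on the parameters $N$, $q$ below.

A \emph{solution on $[0,T]$} is a distributional solution $u\in C([0,T];H^N)$ of \eqref{f} such that, for some $\theta>0$,
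\begin{equation}\label{class}
e^{\theta\jv^2}f\in L^\infty(0,T;H^N),\qquad e^{\theta\jv^2}\nabla_vf\in L^2(0,T;H^N).
\end{equation}
A global solution is a solution on every $[0,T]$.

\begin{theorem}\label{main}
Let $-3\leq\gamma<-2$, $0<q<\frac14$, and let $N\geq3$ be an integer. If $\mu+\mu^{1/2}f_{0,\pm}\geq0$ and
\[
Y=\|e^{q\jv^2}f_0\|_{H^N}+\|(E_0,B_0)\|_{H^N}
\]
is small enough, then \eqref{f} has a unique global solution. It satisfies $F_\pm\geq0$ and
\begin{equation}\label{bound}
\|u(t)\|_{H^N}^2+(1+t)\|\nabla_xu(t)\|_{H^{N-2}}^2+(1+t)^{-1}\|e^{\frac q2\jv^2}f(t)\|_{H^N}^2\lesssim Y^2 .
\end{equation}
If in addition $e^{q\jv^2}\partial^\alpha_\beta f_0\in L^2$ for $|\alpha|+|\beta|\leq N$, then $e^{\frac q2\jv^2}\partial^\alpha_\beta f\in L^\infty(0,T;L^2)$ for these $\alpha,\beta$ and all $T$. In this case the solution is classical when $N\geq6$.
\end{theorem}

This contains the main theorem of \cite{LZ} for its whole range of parameters.

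\begin{corollary}[{\cite[Theorem 1.1]{LZ}}]\label{cor}
Let $\gamma$ and $q$ be as above, and put $\mathsf w_\ell=\jv^{-(\gamma+2)\ell}e^{q\jv^2}$. Let either $s\in[\frac12,1]$, $N_0\geq4$, $N=2N_0-1$, or $s\in(1,\frac32)$, $N_0\geq3$, $N=2N_0$. Let $l\geq N$, $l_0\geq l+\frac{\gamma-2}{2(\gamma+2)}$ and $l^*=l'+\frac{N_0-1}2$, with any $l'>0$. If $\mu+\mu^{1/2}f_{0,\pm}\geq0$ and
\[
Y_0=\sum_{|\alpha|+|\beta|\leq N_0}\|\mathsf w_{l_0+l^*-|\beta|}\partial^\alpha_\beta f_0\|+\sum_{|\alpha|+|\beta|\leq N}\|\mathsf w_{l-|\beta|}\partial^\alpha_\beta f_0\|+\|(E_0,B_0)\|_{H^N\cap\dot H^{-s}}+\|f_0\|_{\dot H^{-s}}
\]
is small enough, then \eqref{f} has a unique global solution. It is classical, and $F_\pm\geq0$.
\end{corollary}

\begin{remark}
We comment on the scope of these statements.
\begin{itemize}
\item Uniqueness requires no smallness of the competing solution. Since one may take $N=3$ in Theorem \ref{main}, it holds in particular among all solutions whose weighted energy in the sense of \cite{LZ} is locally bounded.
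\item The $s$-dependent decay rates in \cite[Theorem 1.2]{LZ} are a separate result, which we do not reprove. The only decay obtained or needed here is that in Lemma \ref{apriori}.
\end{itemize}
\end{remark}

We now review earlier work. The energy method for the Landau equation near a Maxwellian is due to Guo \cite{Guo02}. The coupling with Maxwell's equations was treated for hard spheres in \cite{Guo03,Strain}. For \eqref{VML} there are three obstacles: the collisional dissipation degenerates for large $v$, the force term grows with $v$, and the top derivatives of $(E,B)$ are missing from the dissipation. Duan \cite{Duan} overcame them by combining weighted estimates of mixed derivatives with linear decay for $L^1_x$ data. Lei and Zhao \cite{LZ} replaced the linear decay by a bound in $\dot H^{-s}$ and lowered the regularity to six or seven derivatives. Their proof couples five families of energy functionals through a hierarchy of decay rates. Wang \cite{Wang15} gave another construction, based on a cancellation between the species that makes $E$ decay faster. For recent work on related problems, again with weighted mixed derivatives, see \cite{CDL,LXZ}.

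The proof below rests on three observations.
\begin{itemize}
\item The weight $e^{\theta(t)\jv^2}$ is propagated by the kinetic equation as soon as $\theta'\leq-C_0\|E\|_{L^\infty}^{3/2}$. We let the solution determine $\theta$, so we need only that $\int\|E\|_{L^\infty}^{3/2}dt$ be small.
\item This integral is controlled by the energy inequality for $u$ together with the one for $\nabla_xu$ multiplied by $1+t$. Neither needs an assumption on low frequencies.
\item The weighted energy is used only for $\jv^4\gtrsim1+t$, where the weight gains any power of $t$. It may therefore grow linearly in $t$ at every order of differentiation. Such a crude bound needs no macro-micro decomposition and is unaffected by the loss of regularity.
\end{itemize}

Several ingredients are borrowed. Gaussian weights with a prescribed decreasing exponent come from Duan, Yang and Zhao \cite{DYZ}, and choosing the exponent from the solution imitates a device for analytic norms \cite{Chemin}. Weights that decrease with the number of spatial derivatives come from Guo \cite{Guo12}. The power $\frac32$ of $\|E\|_{L^\infty}$, and the use of $|\cdot|_\sigma$ to absorb the velocity derivative in the force, appear in \cite{LZ}. Time weights for systems with loss of regularity, including growth of the top-order energy, are used in \cite{HK,Duan}. Trading velocity weights for time decay goes back to \cite{SG06}. Lemma \ref{fourier} is the Fourier-side Lyapunov inequality of \cite{DS,Duan} with a source term added, and estimates like those of Lemma \ref{velocity} are in \cite{SG08,Guo12,Wang12}. We prove both lemmas here.

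Section 2 states the standard facts that we quote and proves the estimates in $v$. Section 3 contains the energy estimates, and Section 4 proves Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminary}

Let $\bP$ be the orthogonal projection of $L^2_v$ onto $\mathcal N=\mathrm{span}\{m,\,q_0m,\,v_im,\,|v|^2m\}$, and write $h^\perp=h-\bP h$. The first lemma collects the classical unweighted properties of the Landau operator. See \cite{DL,Guo02}, and \cite{Guo12} or \cite[Sections 1 and 2]{Duan} for the two-species form.

\begin{lemma}\label{landau}
The operator $L$ is symmetric with null space $\mathcal N$, and $\langle Lh,h\rangle\gtrsim|h^\perp|_\sigma^2$. The conservation laws give $\bP\Gamma(h,h)=0$. Moreover,
\begin{equation}\label{sigma}
\sigma\zeta\cdot\zeta\sim\jv^\gamma\big(|\zeta|^2+|v\times\zeta|^2\big)\quad(\zeta\in\R^3),\qquad
|\jv^{-1/2}h|_2\leq|\jv^{\frac{\gamma+2}2}h|_2\lesssim|h|_\sigma .
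\end{equation}
\end{lemma}

Multiplication by a bounded radial function $\chi$ with $|\nabla\chi|\lesssim|v|$ is bounded for $|\cdot|_\sigma$, hence also for $|\cdot|_*$. In particular,
\begin{equation}\label{V}
|h|_V\lesssim|\jv^2h|_\sigma .
\end{equation}
For Hilbert-valued functions of $x\in\R^3$ we use the Sobolev embeddings $H^1\subset L^3$ and $L^{6/5}\subset\dot H^{-1}$, and the inequalities
\begin{equation}\label{sob}
\|a\|_{L^\infty}^2\lesssim\|\nabla a\|\,\|\nabla^2a\|,\qquad
\big\||a|\,|b|\big\|\lesssim\|a\|_{H^k}\|b\|_{H^{k'}}\quad(k,k'\geq0,\ k+k'\geq2).
\end{equation}
We also quote Lions' theorem \cite[Chapter 3]{LM}.

\begin{lemma}\label{lions}
Let $\mathcal V\subset\mathcal H$ be separable Hilbert spaces with dense and continuous inclusion. Every $\phi\in L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$ lies in $C([0,T];\mathcal H)$ and satisfies $\frac d{dt}\|\phi\|_{\mathcal H}^2=2\langle\phi',\phi\rangle$. Suppose that $A(t):\mathcal V\to\mathcal V'$ is weakly measurable and uniformly bounded, and that $\langle A(t)\phi,\phi\rangle\geq c\|\phi\|_{\mathcal V}^2-c'\|\phi\|_{\mathcal H}^2$ with $c>0$. Then $\phi'+A\phi=R$ has a unique solution in this space for given $R\in L^2(0,T;\mathcal V')$ and $\phi(0)\in\mathcal H$.
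\end{lemma}

All the weighted estimates in $v$ that we need are in the next lemma.

\begin{lemma}\label{velocity}
Let $w=\jv^{-k}e^{\theta\jv^2}$ with $0\leq k\leq2N$ and $0\leq\theta\leq q$, and let $u=(g,E,B)\in L^2_v\times\R^3\times\R^3$. Then
\begin{equation}\label{bil}
|w\Gamma(g,h)|_*\lesssim|g|_2|wh|_\sigma,\qquad|wS(u,h)|_*\lesssim|u|\,|wh|_V .
\end{equation}
Furthermore, there is a constant $C_0$ such that, when $|g|_2$ is small,
\begin{equation}\label{coer}
\langle w\Gamma(m,h)+wS(u,h),wh\rangle\leq-\lambda|wh|_\sigma^2+C|h|_2^2+C_0|E|^{3/2}|\jv wh|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi=wh$ and $p=\frac12+2\theta-k\jv^{-2}$, so that $wDh=\nabla\phi-pv\phi$. Put also $G=\mu^{1/2}(g_++g_-)$, $\mathsf a=\Phi*G$ and $\mathsf b=(\nabla\cdot\Phi)*G$. For each component, integration by parts gives
\begin{align}
\langle w\Gamma(g,h),\psi\rangle&=-\int\{\mathsf a(\nabla\phi-pv\phi)-\mathsf b\phi\}\cdot(\nabla\psi+pv\psi)\,dv,\label{weak1}\\
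\langle w(E+v\times B)\cdot Dh,\psi\rangle&=-\int\phi\,(E+v\times B)\cdot(\nabla\psi+pv\psi)\,dv.\label{weak2}
\end{align}
Let $z=v-v'$. We have $\Phi(z)\zeta\cdot\zeta=|z|^\gamma|z\times\zeta|^2$ and $|\nabla\cdot\Phi(z)|=2|z|^{\gamma+1}$. Treating $|z|\geq1$ and $|z|\leq1$ separately and using \eqref{sigma}, we find
\[
0\leq\Phi(z)\lesssim\langle v'\rangle^5(1+|z|^{-1})\sigma(v),\qquad
|\nabla\cdot\Phi(z)|\lesssim\langle v'\rangle^3\big(\jv^{\gamma+1}+\jv^\gamma|z|^{-2}\mathbf 1_{|z|\leq1}\big).
\]
Since $|z|^{-1}\in L^2_{\rm loc}$, the first bound gives $\Phi*|G|\lesssim|g|_2\,\sigma$ as quadratic forms. This controls the part of \eqref{weak1} containing $\mathsf a$ by $|g|_2|\phi|_\sigma|\psi|_\sigma$. Since $|z|^{-2}\mathbf 1_{|z|\leq1}\in L^{6/5}$, $L^{6/5}*L^2\subset L^3$ and $H^1_v\subset L^6_v$, the second bound gives
\[
|\jv^{-\gamma/2}\mathsf b\phi|_2\lesssim|g|_2\big(|\jv^{\gamma/2+1}\phi|_2+|\jv^{\gamma/2}\phi|_{L^6}\big)\lesssim|g|_2|\phi|_\sigma .
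\]
This proves the first estimate in \eqref{bil}. By \eqref{sigma}, the right side of \eqref{weak2} is at most $C|(E,B)|\,|\jv^{-\gamma/2}\phi|_2|\psi|_\sigma$ in absolute value, which proves the second.

For $g=m$ we have $\mathsf a=2\sigma$ and $\mathsf b=-2\sigma v$, because $\Phi(z)z=0$. Hence
\[
\langle w\Gamma(m,h),\phi\rangle=-2\int\big\{\sigma\nabla\phi\cdot\nabla\phi+p(1-p)(\sigma v\cdot v)\phi^2\big\}dv+\int\nabla\cdot(\sigma v)\,\phi^2dv .
\]
Here $p(1-p)\geq\frac14-4q^2-C\jv^{-2}$, and $\nabla\cdot(\sigma v)=-(\nabla\cdot\Phi)*\nabla\mu=O(\jv^{\gamma+1})$. By \eqref{sigma} the error terms can be absorbed outside a large ball, so the right side is at most $-\lambda|\phi|_\sigma^2+C|h|_2^2$. The term $\Gamma(g,h)$ is absorbed by \eqref{bil}. Finally, \eqref{weak2} with $\psi=\phi$ equals $-\int pE\cdot v\,\phi^2dv$, and
\[
|E|\jv\leq\eta\jv^{-1}+\eta^{-1/2}|E|^{3/2}\jv^2\qquad(\eta>0).
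\]
Taking $\eta$ small gives \eqref{coer}.
\end{proof}

\section{Energy estimates}

In the first two lemmas, $u$ is a solution on $[0,T]$, and $S=S(u,f)$ is treated as a source. A hat denotes the Fourier transform in $x$, and $\kappa=|\xi|/\jx$.

\begin{lemma}\label{fourier}
There is a quadratic form $\mathfrak e=\mathfrak e_\xi(\hat u)\sim|\hat u|^2$ such that
\begin{equation}\label{lyap}
\partial_t\mathfrak e+\lambda\mathfrak d\leq C\big(|\hat S|_*^2+|\xi|^{-2}|\bP\hat S|_2^2\big),\qquad
\mathfrak d=|\hat f^\perp|_\sigma^2+\kappa^2|\bP\hat f|_2^2+\frac{|\hat E|^2+\kappa^2|\hat B|^2}{\jx^2}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the hats. By \eqref{class}, \eqref{bil} and Lemma \ref{lions}, for almost every $\xi$ we have
\begin{equation}\label{basic}
\tfrac12\partial_t|u|^2+\langle Lf,f\rangle=\Re\langle S,f\rangle\leq|S|_*|f^\perp|_\sigma+|\bP S|_2|\bP f|_2 .
\end{equation}
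Write $\bP f=\big(a+b\cdot v+c(|v|^2-3)\big)m+d\,q_0m$, $\omega=\xi/|\xi|$ and $r=|f^\perp|_\sigma+|S|_*$. The moments
\[
\Theta=\tfrac12\big\langle f,(v\cdot\omega)(|v|^2-5)m\big\rangle,\qquad
\Lambda=\tfrac12\big\langle f,\big((v\cdot\omega)v-\tfrac13|v|^2\omega\big)m\big\rangle
\]
and $j$ are $O(r)$, since their test functions are orthogonal to $\mathcal N$. Test the kinetic equation against these functions and against $\mathcal N$. Up to errors $O(\jx r)$, this gives
\begin{gather*}
\partial_t\Theta=-10i|\xi|c,\qquad\partial_t\Lambda=-i|\xi|\big(b+\tfrac13(b\cdot\omega)\omega\big),\qquad\partial_tj=2E-2i\xi d,\\
\partial_ta=-i\xi\cdot b,\qquad\partial_tb=-i\xi(a+2c),\qquad\partial_tc=-\tfrac i3\xi\cdot b,\qquad\partial_td=0 .
\end{gather*}
Maxwell's equations read $\partial_tE=i\xi\times B-j$, $\partial_tB=-i\xi\times E$, $i\xi\cdot E=2d$ and $\xi\cdot B=0$. Define
\begin{align*}
I_1&=\jx^{-2}|\xi|\,\Re\big(\Theta\,\overline{ic}+\Lambda\cdot\overline{ib}+(j\cdot\omega)\,\overline{id}\big),&
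I_2&=\jx^{-2}\Re\big(b\cdot\overline{i\xi a}\big),\\
I_3&=-\jx^{-2}\Re\big(j\cdot\overline E\big),&
I_4&=-\jx^{-4}\Re\big(E\cdot\overline{i\xi\times B}\big).
\end{align*}
Each is $O(|u|^2)$. In $\partial_tI_1$ and in $\partial_tI_3$, the term coupling $E$ and $d$ equals $-4\jx^{-2}|d|^2$ by Gauss' law, and can be dropped. Thus
\begin{align*}
\partial_tI_1+\kappa^2|(b,c,d)|^2&\leq Cr(r+\kappa|\bP f|_2),\\
\partial_tI_2+\tfrac12\kappa^2|a|^2&\leq C(r^2+\kappa^2|(b,c)|^2),\\
\partial_tI_3+\jx^{-2}|E|^2&\leq Cr(r+\kappa\jx^{-1}|B|),\\
\partial_tI_4+\tfrac12\kappa^2\jx^{-2}|B|^2&\leq\jx^{-2}|E|^2+Cr^2 .
\end{align*}
For small $\eta$, the sum $I=I_1+\eta I_2+I_3+\frac12I_4$ therefore satisfies $\partial_tI+\lambda\mathfrak d\leq Cr^2$. Take $\mathfrak e=|u|^2+\eta'I$ with $\eta'$ small. Then \eqref{lyap} follows from \eqref{basic}, Lemma \ref{landau} and Young's inequality, since $\kappa^{-2}=1+|\xi|^{-2}$ and $|\bP S|_2\lesssim|S|_*$.
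\end{proof}

We integrate \eqref{lyap} against two multipliers. Set
\[
(\cE_0,\cD_0)=\int\jx^{2N}(\mathfrak e,\mathfrak d)\,d\xi,\qquad
(\cE_1,\cD_1)=\int|\xi|^2\jx^{2N-4}(\mathfrak e,\mathfrak d)\,d\xi,\qquad
\cG=\cD_0+\|\nabla_xf\|_{H^{N-2}_V}^2 .
\]
Then $\cE_0\sim\|u\|_{H^N}^2$, $\cE_1\sim\|\nabla_xu\|_{H^{N-2}}^2$, and
\begin{equation}\label{D}
\begin{aligned}
\cD_0&\sim\|f^\perp\|_{H^N_\sigma}^2+\|\nabla_x\bP f\|_{H^{N-1}}^2+\|E\|_{H^{N-1}}^2+\|\nabla_xB\|_{H^{N-2}}^2,\\
\cD_1&\gtrsim\|\nabla_xf^\perp\|_{H^{N-2}_\sigma}^2+\|\nabla_xE\|^2 .
\end{aligned}
\end{equation}
In particular $\cE_1\lesssim\cG$.

\begin{lemma}\label{energy}
We have
\begin{equation}\label{two}
\cE_0'+\lambda\cD_0\leq C\cE_0\cG+C\cE_1\|\nabla_x^Nf\|_V^2,\qquad
\cE_1'+\lambda\cD_1\leq C\cE_1\cG .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lyap}, the two left sides are bounded by constant multiples of
\[
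\|S\|_{H^N_*}^2+\|\bP S\|_{\dot H^{-1}}^2\qquad\text{and}\qquad\|\nabla_xS\|_{H^{N-2}_*}^2+\|\bP S\|^2 .
\]
By \eqref{bil}, $|\partial^\alpha S|_*\lesssim\sum_{\alpha_1+\alpha_2=\alpha}|\partial^{\alpha_1}u|\,|\partial^{\alpha_2}f|_V$. If $\alpha_2=0$ we use $\||f|_V\|_{L^\infty}^2\lesssim\cG$. If $\alpha_1=0\neq\alpha_2$ we use $\|u\|_{L^\infty}^2\lesssim\cE_1$. For the other terms we use the product estimate in \eqref{sob} with $k'=N-1-|\alpha_2|$, taking $k=N-|\alpha_1|$ if $|\alpha|=N$ and $k=N-1-|\alpha_1|$ if $|\alpha|<N$. In both cases $k+k'\geq N-1\geq2$. This gives
\[
\|S\|_{H^N_*}^2\lesssim\cE_0\cG+\cE_1\|\nabla_x^Nf\|_V^2,\qquad\|\nabla_xS\|_{H^{N-2}_*}^2\lesssim\cE_1\cG .
\]
Since $\bP\Gamma(f,f)=0$, the moments of $S$ against $m$, $q_0m$, $vm$, $|v|^2m$ are $0$, $0$, $\rho E+j\times B$, $2j\cdot E$. Hence $|\bP S|_2\lesssim|u|\,|(E,j)|$. As $\|(E,j)\|^2\lesssim\cD_0$, we conclude that
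\[
\|\bP S\|_{\dot H^{-1}}^2\lesssim\|u\|_{L^3}^2\cD_0\lesssim\cE_0\cG,\qquad\|\bP S\|^2\lesssim\|u\|_{L^\infty}^2\cD_0\lesssim\cE_1\cG .\qedhere
\]
\end{proof}

We turn to the weighted estimate. For a given triple $u=(g,E,B)$, define the linear operator
\[
\cT_uh=\partial_th+v\cdot\nabla_xh-\Gamma(m,h)-S(u,h).
\]
The kinetic equation in \eqref{f} can be written as
\begin{equation}\label{Tu}
\cT_uf=S(u,m),\qquad\text{or equivalently}\qquad\cT_u(m+f)=0 .
\end{equation}
For a positive constant or function $\theta=\theta(t)$, put $w_\alpha=\jv^{-2|\alpha|}e^{\theta\jv^2}$ and $\|h\|_{n,\theta}^2=\sum_{|\alpha|\leq n}\|w_\alpha\partial^\alpha h\|^2$. Define $\|h\|_{n,\theta,\sigma}$ and $\|h\|_{n,\theta,*}$ in the same way, and let
\[
\|h\|_{\cX^n_\theta(T)}^2=\sup_{[0,T]}\|h\|_{n,\theta}^2+\int_0^T\|h\|_{n,\theta,\sigma}^2\,dt .
\]
Any decrease of $\theta$ by a positive constant absorbs all powers of $\jv$. Thus \eqref{class} says that $f\in\cX^N_c(T)$ for some constant $c>0$.

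\begin{lemma}\label{linear}
There is $\delta>0$ with the following property. Let $0\leq n\leq N$ and $\|u\|_{L^\infty(0,T;H^N)}\leq\delta$. Let $\theta:[0,T]\to(0,q]$ be Lipschitz with
\begin{equation}\label{theta}
\theta'\leq-C_0\|E\|_{L^\infty}^{3/2};
\end{equation}
$\delta$ is chosen so that $\theta'=-1$ is always allowed. Suppose that $\|h_0\|_{n,\theta(0)}$ and $\int_0^T\|R\|_{n,\theta,*}^2dt$ are finite. Then the problem $\cT_uh=R$, $h(0)=h_0$ has exactly one solution in $\bigcup_{c>0}\cX^0_c(T)$. It lies in $\cX^n_\theta(T)\cap C([0,T];H^n)$, and for $t\leq T$
\begin{equation}\label{west}
\|h\|_{\cX^n_\theta(t)}^2\lesssim\|h_0\|_{n,\theta(0)}^2+\int_0^t\big(\|R\|_{n,\theta,*}^2+\|h\|_{H^n}^2\big)dt' .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The estimate.} Let $h\in\cX^n_\theta(T)$ be a solution. For $|\alpha|\leq n$ put $\phi_\alpha=w_\alpha\partial^\alpha h$ and $K_\alpha=\partial^\alpha S(u,h)-S(u,\partial^\alpha h)$. By \eqref{bil} and \eqref{sob},
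\[
\|w_\alpha K_\alpha\|_*\lesssim\sum_{0\neq\alpha_1\leq\alpha}\|\partial^{\alpha_1}u\|_{H^{N-|\alpha_1|}}\|w_\alpha\partial^{\alpha-\alpha_1}h\|_{H_V^{|\alpha_1|-1}}\lesssim\delta\|h\|_{n,\theta,\sigma}.
\]
The last step uses \eqref{V}: fewer than $|\alpha|$ derivatives fall on $h$, so the weights leave a factor $\jv^2$ to spare. Now \eqref{coer} gives
\[
\frac12\frac d{dt}\|\phi_\alpha\|^2+\lambda\|\phi_\alpha\|_\sigma^2\leq\big(\theta'+C_0\|E\|_{L^\infty}^{3/2}\big)\|\jv\phi_\alpha\|^2+C\|\partial^\alpha h\|^2+\|w_\alpha(K_\alpha+\partial^\alpha R)\|_*\|\phi_\alpha\|_\sigma .
\]
The first term on the right is nonpositive. Summing over $\alpha$ and taking $\delta$ small, we obtain \eqref{west}.

To justify this computation, perform it with $\theta-\eta$ in place of $\theta$, where $\eta>0$ is small. Then $\|\jv^k\phi_\alpha\|_\sigma$, for every $k$, and $\|(\partial_t+v\cdot\nabla_x)\phi_\alpha\|_*$ belong to $L^2(0,T)$. Mollification in $x$ commutes with $\partial_t+v\cdot\nabla_x$, and the first part of Lemma \ref{lions} applies to the mollified functions and to their differences. Hence they converge in $C([0,T];L^2)$, and the energy identity passes to the limit. This also shows that $h\in C([0,T];H^n)$. Finally let $\eta\to0$, using Fatou's lemma.

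\emph{Uniqueness.} Let the difference of two solutions lie in $\cX^0_c(T)$, with $c\leq q$. Apply \eqref{west} with $n=0$ and $\theta=c-t$ on $[0,c/2]$, use Gronwall's inequality, and repeat on the following intervals.

\emph{Existence.} Add $\nu(\jv^4-\Delta_x)$ to $\cT_u$, with $\nu>0$, and take $\phi=e^{\theta\jv^2}h$ as the unknown. Let $\mathcal H$ have the norm $\|\phi\|_{n,0}$, and let
\[
\|\phi\|_{\mathcal V}^2=\|\phi\|_{n,0,\sigma}^2+\|\jv^2\phi\|_{n,0}^2+\|\nabla_x\phi\|_{n,0}^2 .
\]
The added operator commutes with $w_\alpha\partial^\alpha$. So \eqref{bil} and the computation above verify the hypotheses of Lemma \ref{lions}. The resulting solution is a distributional one, because the inner product of $\mathcal H$ is given by the multiplier $\sum_{|\alpha|\leq n}\jv^{-4|\alpha|}\xi^{2\alpha}\geq1$, which is invertible on the Schwartz class. It satisfies \eqref{west} uniformly in $\nu$. Since $\min\theta>0$, Gronwall's inequality bounds it in $\cX^n_\theta(T)$. A weak limit as $\nu\to0$ is the required solution.
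\end{proof}

\section{The proofs of the main results}

For a solution on $[0,T]$ define
\[
X_0=\sup_{[0,T]}\cE_0+\int_0^T\cD_0\,dt,\qquad
X_1=\sup_{[0,T]}(1+t)\cE_1+\int_0^T(1+t)\cD_1\,dt,\qquad X(T)=X_0+X_1 .
\]
The function $X$ is continuous in $T$. The following a priori estimate is the main step.

\begin{lemma}\label{apriori}
There is $M\in(0,1)$, independent of $T$, such that every solution with $X(T)\leq M$ satisfies $\|u\|_{H^N}\leq\delta/2$, $X(T)\lesssim Y^2$ and \eqref{bound} on $[0,T]$.
\end{lemma}

\begin{proof}
The first assertion is clear for small $M$. By \eqref{sob}, \eqref{D} and H\"older's inequality,
\[
\int_0^T\|E\|_{L^\infty}^{3/2}dt\lesssim\int_0^T\cD_0^{3/8}\cD_1^{3/8}dt\leq X_0^{3/8}X_1^{3/8}\Big(\int_0^\infty\frac{dt}{(1+t)^{3/2}}\Big)^{1/4}\lesssim M^{3/4}.
\]
So for small $M$,
\begin{equation}\label{choice}
\theta(t):=q-C_0\int_0^t\|E\|_{L^\infty}^{3/2}dt'\geq\tfrac34q .
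\end{equation}
Since $q<\frac14$, \eqref{bil} gives $\|S(u,m)\|_{N,\theta,*}\lesssim\|u\|_{H^N}$. Lemma \ref{linear}, applied to \eqref{Tu}, shows that $f\in\cX^N_\theta(T)$ and
\begin{equation}\label{growth}
\|e^{\frac q2\jv^2}f(t)\|_{H^N}^2\lesssim\|f(t)\|_{N,\theta}^2\lesssim Y^2+tX_0 .
\end{equation}

For every $A>0$ we have $\jv^3\leq A\jv^{-1}+A^{-3}\jv^{15}$. Apply this to $\partial^\alpha f^\perp$ with $A=\eta(1+t)$, where $0<\eta\leq1$. By \eqref{sigma}, \eqref{D} and \eqref{growth}, for $1\leq|\alpha|\leq N$,
\[
\|\partial^\alpha f\|_V^2\lesssim\cD_0+\eta(1+t)\|\partial^\alpha f^\perp\|_\sigma^2+\eta^{-3}(1+t)^{-2}(Y^2+X_0).
\]
For $|\alpha|<N$ we bound $\|\partial^\alpha f^\perp\|_\sigma^2$ by $\cD_1$. For $|\alpha|=N$ we bound it by $\cD_0$, take $\eta=1$, and use $(1+t)\cE_1\leq X_1$. We obtain
\begin{equation}\label{G}
\int_0^T\cG\,dt\lesssim\eta X_1+\eta^{-3}(Y^2+X_0),\qquad
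\int_0^T\cE_1\|\nabla_x^Nf\|_V^2\,dt\lesssim X_1(Y^2+X_0).
\end{equation}

Integrating the first inequality in \eqref{two} and using \eqref{G} with $\eta=1$ gives $X_0\lesssim Y^2+X^2$. Since $\cE_1\lesssim\cG$ and $X_1\leq1$, the second inequality gives
\[
\frac d{dt}\big[(1+t)\cE_1\big]+\lambda(1+t)\cD_1\leq\cE_1+CX_1\cG\leq C\cG .
\]
Integrating this and using \eqref{G} with a small fixed $\eta$ gives $X_1\lesssim Y^2+X_0$. Thus $X\lesssim Y^2+X^2$, and so $X\lesssim Y^2$ if $M$ is small. Together with \eqref{growth}, this proves \eqref{bound}.
\end{proof}

The local theory follows from the same linear lemma.

\begin{lemma}\label{local}
Suppose that $\|u_0\|_{H^N}<\delta$ and $\|f_0\|_{N,c}<\infty$ for some $c\in(0,q]$. Then \eqref{f} has a solution on some interval $[0,T]$. On any interval, a solution with $\|u\|_{H^N}\leq\delta$ is the only solution with its data, and it satisfies $F_\pm\geq0$ if this holds initially.
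\end{lemma}

\begin{proof}
\emph{Existence.} Let $T\leq c/4$ and $\theta_i=c/i-t$ for $i=1,2,3$. Let $\mathcal K$ be the closed ball of radius $\delta$ in $C([0,T];H^N)$. For $\tilde u\in\mathcal K$ define $\Psi\tilde u=(f,E,B)$, with initial value $u_0$, as follows. The function $f\in\cX^N_{\theta_1}(T)$ solves $\cT_{\tilde u}f=S(\tilde u,m)$, and $(E,B)$ solves the two Maxwell evolution equations with the current of $f$. For two elements of $\mathcal K$,
\[
\cT_{\tilde u^1}(f^1-f^2)=S(\tilde u^1-\tilde u^2,m+f^2).
\]
We use Lemma \ref{linear}, \eqref{bil}, \eqref{sob}, Gronwall's inequality, and the fact that the Maxwell group is unitary on $H^N$. For $i=1,2$ they give
\begin{equation}\label{diff}
\sup_{[0,t]}\|\Psi\tilde u^1-\Psi\tilde u^2\|_{H^N}^2+\|f^1-f^2\|_{\cX^N_{\theta_{i+1}}(t)}^2
\leq C_c\int_0^t\|\tilde u^1-\tilde u^2\|_{H^N}^2\big(1+\|f^2\|_{N,\theta_i,\sigma}^2\big)dt' .
\end{equation}
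First take $i=1$ and $\tilde u^2=0$. Then $f^2$ is a fixed function, so the right side tends to $0$ as $T\to0$, uniformly in $\tilde u^1$. Since $\Psi0$ is continuous in time and $\|u_0\|_{H^N}<\delta$, it follows that $\Psi\mathcal K\subset\mathcal K$ for small $T$. It also follows that $\int_0^T\|f\|_{N,\theta_2,\sigma}^2dt\to0$ uniformly on $\mathcal K$. Hence \eqref{diff} with $i=2$ shows that $\Psi$ is a contraction for small $T$. For its fixed point, testing the kinetic equation against $q_0m$ gives $\partial_t\rho+\nabla_x\cdot j=0$. So the divergence constraints persist.

\emph{Uniqueness.} The derivation of \eqref{diff} uses only the smallness of $\tilde u^1$. It therefore applies to $u$ and any other solution with the same data, with $c$ chosen so that both kinetic parts lie in $\cX^N_c$. Gronwall's inequality on successive intervals of length $c/4$ shows that they agree.

\emph{Positivity.} Let $h=\min(m+f,0)$, taken componentwise, and $w=e^{\theta_2\jv^2}$. Where $h\neq0$ we have $m\leq|f|$, so $|h|\leq|f|$ and $|\nabla_{x,v}h|\leq|\nabla_{x,v}f|+|v||f|$. We may thus test $\cT_u(m+f)=0$ against $w^2h$, the chain rule in $t$ being justified by mollifying $f$ in time. The forms \eqref{weak1} and \eqref{weak2} are local and act on each component separately, so in their second argument $m+f$ can be replaced by $h$. Then \eqref{coer} gives $\frac d{dt}\|wh\|^2\leq C\|h\|^2$. As $h(0)=0$, we get $h=0$, again on successive intervals.
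\end{proof}

It remains to propagate velocity derivatives. No further smallness is needed for this.

\begin{lemma}\label{regular}
In the setting of Lemma \ref{apriori}, let $\theta$ be given by \eqref{choice}. Suppose that $e^{q\jv^2}\partial^\alpha_\beta f_0\in L^2$ for $|\alpha|+|\beta|\leq N$. Then $D^\beta f\in\cX^{N-|\beta|}_{\theta-\eta}(T)$ for all $|\beta|\leq N$ and all $\eta\in(0,q/4)$.
\end{lemma}

\begin{proof}
The case $\beta=0$ is known. Assume the claim up to order $k-1$, where $1\leq k\leq N$, and fix $|\beta|=k-1$ and a coordinate direction $e_i$. For $0<\nu\leq1$ put
\[
\tau_\nu h(v)=\mu^{-1/2}(v)\,(\mu^{1/2}h)(v+\nu e_i),\qquad\Delta_\nu=\frac{\tau_\nu-1}\nu=\int_0^1\tau_{y\nu}D_i\,dy .
\]
We count $\tau_\nu$ as an operator of order $0$ and $\Delta_\nu$ as one of order $1$. The shifts change the weights by at most a factor $e^{C\jv}$, which is harmless because $\eta$ is arbitrary. Write $f_{(k')}$ for any product of $D$, $\tau_\nu$, $\Delta_\nu$ of order $k'\leq k-1$ applied to $f$. By induction, $f_{(k')}$ is bounded in every $\cX^{N-k'}_{\theta-\eta}(T)$, uniformly in $\nu$.

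The operators $D$ and $\tau_\nu$ commute, $[D_a,v_b]=\delta_{ab}$, and $[\Delta_\nu,v_b]=\delta_{ib}\tau_\nu$. Since $Q$ commutes with translations,
\[
D\Gamma(g,h)=\Gamma(g,Dh)+\Gamma(Dg,h),\qquad\Delta_\nu\Gamma(g,h)=\Gamma(g,\Delta_\nu h)+\Gamma(\Delta_\nu g,\tau_\nu h).
\]
Applying $\Delta_\nu D^\beta$ to \eqref{Tu}, we find that $h=\Delta_\nu D^\beta f$ solves
\[
\cT_uh=\Gamma\big(h,\tau_\nu(m+f)\big)+R,
\]
where $R$ is a linear combination of terms of the forms
\begin{gather*}
\Gamma(f_{(k_1)},f_{(k_2)}),\qquad\Gamma(f_{(k_1)},\tilde m),\qquad\Gamma(\tilde m,f_{(k_2)}),\\
\partial_{x_b}f_{(k-1)},\qquad q_0(e_b\times B)\cdot Df_{(k-1)},\qquad E\cdot\Delta_\nu D^\beta(vq_0m).
\end{gather*}
Here $k_1,k_2\leq k-1$ and $k_1+k_2\leq k$, and $\tilde m$ is obtained from $m$ by the same operators. By \eqref{sob}, multiplication maps $H^{N-k_1}\times H^{N-k_2}$ into $H^{N-k}$. Hence \eqref{bil} bounds $\int_0^T\|R\|_{N-k,\theta-\eta,*}^2dt$ uniformly in $\nu$. In the same way,
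\[
\big\|\Gamma\big(h,\tau_\nu(m+f)\big)\big\|_{N-k,\theta-\eta,*}\leq C_\eta\big(1+\|f\|_{N,\theta,\sigma}\big)\|h\|_{H^{N-k}},
\]
and the factor in parentheses lies in $L^2(0,T)$. For each $\nu$ we have $h\in\cX^{N-k}_{\theta-\eta}(T)$ by induction, and $\|h(0)\|_{N-k,q-\eta}$ is bounded uniformly in $\nu$. Lemma \ref{linear} and Gronwall's inequality now bound $h$ in $\cX^{N-k}_{\theta-\eta}(T)$ uniformly in $\nu$. Letting $\nu\to0$ proves the claim for $D_iD^\beta f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Y$ so small that $\|u_0\|_{H^N}<\delta$, $X(0)\leq M/2$, and the conclusion of Lemma \ref{apriori} gives $X(T)\leq M/2$. Let $T^*$ be the supremum of those $T$ for which there is a solution on $[0,T]$ with $X(T)\leq M$. By Lemma \ref{local}, $T^*>0$ and these solutions agree on their common intervals.

Suppose that $T^*<\infty$. On $[0,T^*)$ we have $X\leq M/2$, $\|u\|_{H^N}\leq\delta/2$ and \eqref{choice}. Lemma \ref{linear}, applied to \eqref{Tu} on $[0,T^*]$, shows that $f\in C([0,T^*];H^N)\cap\cX^N_{q/2}(T^*)$. By Maxwell's equations, $(E,B)$ also extends continuously to $T^*$. Lemma \ref{local} then continues the solution beyond $T^*$, and $X\leq M$ persists for a short time by continuity. This contradicts the definition of $T^*$.

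Thus the solution is global. Lemma \ref{apriori} gives \eqref{bound}, and Lemma \ref{local} gives uniqueness and positivity. Since $\partial_\beta$ is a combination of the $D^{\beta'}$, $\beta'\leq\beta$, with polynomial coefficients, Lemma \ref{regular} gives the bound on the mixed derivatives. Interpolating this bound with $f\in C([0,T];L^2)$ shows that $f$ is continuous in time with values in $H^{N-1/2}(\R^6_{x,v})$. For $N\geq6$ this space embeds in $C^2_b(\R^6)$, so the solution is classical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $l\geq N$ and $\gamma+2<0$, we have $\mathsf w_{l-|\beta|}\geq e^{q\jv^2}$ for $|\beta|\leq N$. Hence $Y\lesssim Y_0$, and $e^{q\jv^2}\partial^\alpha_\beta f_0\in L^2$ for $|\alpha|+|\beta|\leq N$. In both ranges of $s$ we have $N\geq6$, so all the assertions follow from Theorem \ref{main}.
\end{proof}

\end{document}
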